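# Nonlinearly stable cosmic evolution in bumblebee gravity with Tsallis holographic dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A timelike bumblebee field with non-minimal couplings is studied together with Tsallis holographic dark energy. Closed-form necessary and sufficient conditions are derived for all six modes to be free of ghosts and gradient instabilities. Under these conditions the Cauchy problem is shown to be well posed. The main result is that a de Sitter solution obeying them is stable against all small perturbations in the full nonlinear theory, with no symmetry assumed, whenever one explicit squared mass is positive. For Tsallis exponent $\delta=2$, an explicit set of cosmologies, which can start at an inflationary expansion rate, stays healthy for all time and reaches such a state. Stable states also exist for $\delta=3/2$, but when the dark energy dominates they require Lorentz violation of order unity. For $\delta=1$ and subcritical holographic density there are none.

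## I. Introduction

In bumblebee models, a potential gives a vector field a nonzero vacuum value and so breaks Lorentz symmetry spontaneously [1]. Siquieri, Cabral and Santos [2] coupled such a field to Tsallis holographic dark energy (THDE) [3]. They argued qualitatively that, for $\delta=2$, $3/2$ and $1$, a homogeneous universe relaxes from an inflationary expansion rate to a de Sitter state free of pathologies. They did not analyze perturbations, and they noted that ghosts or gradient instabilities might occur.

This concern is serious. Without gravity, smooth potentials generically produce a ghost [4], and the usual quadratic potential has a Hamiltonian unbounded below [5]. With curvature couplings, a scalar mode of zero speed appears [6]. Van de Bruck et al. proved that requiring a single scalar mode leads to strong coupling [7].

The strongest positive result so far is due to De Felice, Enomoto, Hiroshima and Naruko [8]. They kept two scalar modes in a non-minimal Proca theory and found an open set of healthy couplings. They also exhibited a de Sitter point that is stable under homogeneous isotropic perturbations, and explored its basin numerically. Their treatment of inhomogeneities is linear and restricted to high frequencies. It leaves open whether the nonlinear equations are well posed and whether an inhomogeneous universe approaches the attractor.

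Both questions are answered here, for arbitrary potentials and with THDE included. The healthy region is obtained in closed form (Proposition 1), nonlinear stability is proved (Theorem 1), and an explicit basin of attraction is given for $\delta=2$ (Theorem 2).

Nonlinear stability of de Sitter space is classical in general relativity [9], and well-posed formulations are known for a vector of fixed norm [10]. The present proof uses the modified harmonic gauge of Kovács and Reall [11]. It also borrows, from work on big bang singularities [12], the idea of interpolating between a low-order estimate and a crude high-order one.

Section II sets up the model and its stability conditions. Section III states the main theorem, applies it to the three values of $\delta$, and then proves it. Section IV concludes. The signature is $(-+++)$, with $c=\hbar=1$ and $M^2=1/8\pi G$.

## II. Theoretical framework

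### A. Bumblebee model

For timelike $B_\mu$, write $\phi=\sqrt{-B^\mu B_\mu}$, $\psi=\ln\phi$, $u^\mu=B^\mu/\phi$ and $\theta=\nabla_\mu u^\mu$. The Lagrangian is

$$
\mathcal L=\frac{M^2}{2}R+\sigma B^\mu B_\mu R+\xi B^\mu B^\nu R_{\mu\nu}-\frac\gamma4B_{\mu\nu}B^{\mu\nu}+\tau(\nabla_\mu B^\mu)^2-V(\phi)+Y(\theta),\tag{1}
$$

where $B_{\mu\nu}=2\partial_{[\mu}B_{\nu]}$. Apart from $Y$, this is the general Lagrangian of Ref. [2], with

$$
\sigma=\sigma_2,\qquad \xi=\sigma_1-\tau_2/2,\qquad \gamma=\tau_1-\tau_2,\qquad \tau=(\tau_2+\tau_3)/2 .
$$

The case analyzed there is $\sigma=\tau=0$, $\gamma=1$. The following combinations are used throughout:

$$
\begin{aligned}
&\kappa=\xi+2\sigma,\qquad f=\tfrac12M^2-\sigma\phi^2,\qquad A=f-\xi\phi^2,\qquad D=(\kappa+\tau)\phi^2,\\
&C=\tau\phi^2+\tfrac12Y''(\theta),\qquad w=C-\tfrac23A,\qquad J=\tau\phi^2-D^2/w .
\end{aligned}\tag{2}
$$

Suppose that $u$ is the normal $n$ of a foliation with lapse $N$, metric $h_{ij}$ and extrinsic curvature $K_{ij}$. Let $\mathsf a^\mu=n^\nu\nabla_\nu n^\mu$. Then

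$$
\begin{aligned}
R_{\mu\nu}n^\mu n^\nu&=K^2-K_{ij}K^{ij}-\nabla_\mu(Kn^\mu-\mathsf a^\mu),\\
R&={}^{(3)}\!R+K_{ij}K^{ij}-K^2+2\nabla_\mu(Kn^\mu-\mathsf a^\mu).
\end{aligned}
$$

Integrating by parts and writing $\psi_n=n^\mu\partial_\mu\psi$ gives

$$
\begin{aligned}
\mathcal L={}&f\,{}^{(3)}\!R+A(K_{ij}K^{ij}-K^2)+2\kappa\phi^2K\psi_n+\tau\phi^2(K+\psi_n)^2+Y(K)-V\\
&-2\kappa\phi^2h^{ij}\partial_i\psi\,\partial_j\ln N+\tfrac12\gamma\phi^2|\partial(\psi+\ln N)|^2 .
\end{aligned}\tag{3}
$$

### B. Energy content and potential

The THDE density with the Hubble cutoff is $\rho_D=\mathcal B H^{4-2\delta}$, where $\mathcal B>0$. To study perturbations one needs a covariant version of it. As in generalized aether theories [13], this is supplied by a function $Y$ obeying

$$
\theta Y'-Y=\rho_D=\mathcal B(\theta/3)^{4-2\delta},\qquad\text{so that}\qquad Y''=(4-2\delta)\rho_D/\theta^2 .\tag{4}
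$$

Explicitly, $Y=\rho_D/(3-2\delta)$ for $\delta\ne3/2$, and $Y=\rho_D\ln\theta$ for $\delta=3/2$. The potential is

$$
V=\tfrac12\lambda\Delta^2,\qquad \Delta=\phi^2-b^2,\qquad \lambda>0 .\tag{5}
$$

Equations (4) and (5) are needed only in the applications. Proposition 1 and Theorem 1 hold for all smooth $V$ and $Y$.

### C. Background metric

On a flat Friedmann–Lemaître–Robertson–Walker (FLRW) background, $K=3H$ and (3) becomes

$$
W=W_0+2DK\dot\psi+\tau\phi^2\dot\psi^2,\qquad W_0=(\tau\phi^2-\tfrac23A)K^2-V+Y(K).
$$

Note that $\partial_K^2W_0=2w$. Perfect fluids may be added, with densities $\rho_j\propto a^{-3\nu_j}$, $\nu_j>0$, and total density $\rho$. Varying the lapse, $\psi$ and $a$ gives

$$
(\tfrac23A-\tau\phi^2)K^2-2DK\dot\psi-\tau\phi^2\dot\psi^2=V+\rho_D+\rho,\tag{6}
$$

$$
\Big(\frac{d}{dt}+K\Big)\partial_{\dot\psi}W=\partial_\psi W,\qquad \frac d{dt}\partial_KW=\dot\psi\,\partial_{\dot\psi}W+\sum_j\nu_j\rho_j .\tag{7}
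$$

For $\sigma=\tau=0$ these are the background equations of Ref. [2].

Now set $\rho=0$. Where $wK\neq0$, Eq. (6) with $\dot\psi=0$ locally defines a function $K_0(\psi)$. The de Sitter solutions $(H_*,\phi_*)$, with $H_*=K_0/3>0$, are the zeros of

$$
F(\psi)=\partial_\psi W_0-2DK_0^2=-\frac{dV}{d\psi}-\tfrac23(\xi+4\sigma)\phi^2K_0^2 .\tag{8}
$$

Let $\chi=\delta\psi$. At such a zero, (6) gives

$$
\delta K=K_0'\chi-(D/w)\dot\chi,\qquad \partial_K\partial_\psi W_0=2DK-2wK_0' .
$$

Substituting these in the first equation of (7), the terms in $K_0'\dot\chi$ cancel. For $J\ne0$ one finds

$$
\ddot\chi+3H_*\dot\chi+m^2\chi=0,\qquad m^2=-\frac{F'(\psi_*)}{2J}.\tag{9}
$$

### D. Short-wavelength modes

Up to a divergence, (1) contains only first derivatives. It is quadratic in them except through $Y$. The principal part of the field equations at any point therefore depends only on $g_{\mu\nu}$, $B_\mu$ and $Y''(\theta)$. It can be computed by perturbing Minkowski space with constant $B_\mu$, dropping $V$ and replacing $Y$ by $\frac12Y''\theta^2$ with constant $Y''$.

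**Proposition 1.** *This quadratic theory has two tensor, two vector and two scalar modes, with positive definite kinetic and gradient energies, if and only if*

$$
\gamma>0,\qquad A>0,\qquad\gamma\phi^2<4f,\tag{W1}
$$

$$
Cw>0,\qquad J>0,\tag{W2}
$$

$$
(\xi+2\sigma)(6\sigma-\xi)\,\phi^2\,(4f-\gamma\phi^2)>\gamma\,(M^2-\xi\phi^2)^2.\tag{W3}
$$

The open set defined by (W1)–(W3) will be called the *window*.

*Proof.* For wave number $k\neq0$, the gauge is fixed completely by making $B_i$ transverse and taking $h_{ij}=e^{2\zeta}\delta_{ij}+t_{ij}$, with $t_{ij}$ transverse and traceless.

The tensor Lagrangian is $\frac14(A\dot t_{ij}^2-fk^2t_{ij}^2)$, which requires $A>0$ and $f>0$.

For a transverse shift $N_i$, the Codazzi equation gives $R_{\mu i}n^\mu=\frac12k^2N_i$. The vector Lagrangian is thus

$$
\tfrac\gamma2(\dot B_i^2-k^2B_i^2)+k^2\big(\tfrac12AN_i^2+\xi\phi N_iB_i\big).
$$

Eliminating $N_i$ gives the squared speed $1+\xi^2\phi^2/(\gamma A)$. The only new condition is $\gamma>0$.

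In the scalar sector $B_i=0$, so (3) applies. Put $N=1+\alpha$, and trade the longitudinal shift for $\delta K=3\dot\zeta-\partial_iN^i$. Then

$$
\begin{aligned}
\mathcal L_S={}&6A\dot\zeta^2+\tau\phi^2\dot\chi^2+C\,\delta K^2+2\,\delta K(D\dot\chi-2A\dot\zeta)\\
&+k^2\big[2f\zeta^2+4f\alpha\zeta-8\sigma\phi^2\chi\zeta-2\kappa\phi^2\alpha\chi+\tfrac12\gamma\phi^2(\alpha+\chi)^2\big].
\end{aligned}
$$

If $C=0$, any static longitudinal shift solves the equations, so there is a mode of zero speed. If $C\neq0$, set $\eta=\zeta-\kappa\phi^2\chi/2f$. The auxiliary fields are

$$
\delta K=\frac{2A\dot\zeta-D\dot\chi}{C},\qquad \alpha=-\chi-\frac{4f\eta}{\gamma\phi^2}.
$$

Eliminating them gives $\mathcal L_S=\mathsf T-k^2\mathsf G$, where

$$
\mathsf T=\frac{6Aw}{C}\Big(\dot\zeta+\frac{D\dot\chi}{3w}\Big)^2+J\dot\chi^2,\tag{10}
$$

$$
\mathsf G=\frac{2f(4f-\gamma\phi^2)}{\gamma\phi^2}\eta^2+2(M^2-\xi\phi^2)\eta\chi+\frac{\kappa(6\sigma-\xi)\phi^4}{2f}\chi^2 .\tag{11}
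$$

For $w=0$ the coefficient of $\dot\zeta^2$ vanishes and $\mathsf T$ is not definite. Hence $\mathsf T>0$ is equivalent to (W2). By Sylvester's criterion, $\mathsf G>0$ is equivalent to $\gamma\phi^2<4f$ together with (W3). ∎

For $Y=0$, (W2) agrees with the no-ghost conditions of Ref. [8], where the gradient conditions are left implicit. The polynomial in (W3) also appears in the denominator of the static mass found in Ref. [14].

Condition (W3) has three immediate consequences:

- It fails whenever $\sigma=0$. The couplings of Ref. [2] are therefore outside the window for every $V$, $\delta$ and $\phi$.
- It fails for small $\phi$, so a healthy history cannot start from $B_\mu=0$.
- It fails when $M\to\infty$ with everything else fixed, in agreement with Refs. [4,5].

## III. Results

Space is taken to be a torus $\mathbb T^3$, and $\|\cdot\|_\ell$ is its Sobolev norm of order $\ell$. Fix a de Sitter solution with $a=a_0e^{H_*t}$ and $a_0\ge1$. Let $\Phi$ denote the 14 components of the perturbations of $g_{\mu\nu}$ and $B_\mu$ in the coframe $(dt,\,a\,dx^i)$, and put

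$$
U=(\Phi,\ \partial_t\Phi,\ a^{-1}\partial_i\Phi).
$$

**Theorem 1.** *Consider a de Sitter solution of (1) that lies in the window.*

*(a) If $m^2>0$, there are an integer $\ell$ and constants $\varepsilon_0,\mu,c_0>0$, independent of $a_0$, with the following property. All initial data that satisfy the constraints and $\varepsilon=\|U(0)\|_\ell\le\varepsilon_0$ develop into a solution on $[0,\infty)\times\mathbb T^3$. This solution stays in the window, is future causally geodesically complete, and in suitable coordinates obeys*

$$
\|U(t)-U_\infty\|_3\le c_0\,\varepsilon\,e^{-\mu t}.\tag{12}
$$

*The only nonzero components of $U_\infty(x)$ are those of the rescaled spatial metric. In particular, $\phi\to\phi_*$ and $\theta\to3H_*$ uniformly and exponentially.*

*(b) Let $m^2>0$. Consider a fluid-free flat FLRW solution that stays in the window for $t\ge0$ and tends to this de Sitter solution. All sufficiently small perturbations of its data that satisfy the constraints are also global, remain in the window, are future complete, and approach $(H_*,\phi_*)$ exponentially.*

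*(c) If $m^2<0$, the de Sitter solution is unstable.*

The proof occupies Subsecs. D and E. As a first application, take the example of Ref. [8]: $\gamma=1$, $\xi=Y=0$, $\sigma=\tau=-1/2$ and $\phi_*^2=M^2/5$, with the potential given there. Equations (10) and (11) give the squared speeds $(2\pm\sqrt2)/3$, and (9) gives $m^2=2H_*^2$. These match the values reported in [8]. By Theorem 1, that solution is nonlinearly stable.

### A. Solutions for $\delta=2$

Here $\rho_D=\mathcal B$ is constant. Choose

$$
\xi=0,\quad\gamma>0,\quad\sigma\le-\frac\gamma4,\quad\tau<0,\quad b>\phi_c,\qquad \phi_c^2\equiv\frac{M^2\max(\gamma,2|\tau|)}{24\sigma^2}.\tag{13}
$$

Tensor and vector waves are then exactly luminal.

Every $\phi>\phi_c$ lies in the window. Indeed, (W1) is immediate, and $C$ and $w$ are both negative. The condition $J>0$ reads $2|\sigma|(6|\sigma|+5|\tau|)\phi^2>|\tau|M^2$, which holds. The left side of (W3) is at least $24\sigma^2\phi^2M^2$, which exceeds $\gamma M^4$.

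Define

$$
r=\frac{4\sigma}{2\sigma+3\tau}\in(0,2),\qquad V_E(\phi)=\frac{V+\mathcal B}{|w|^{r}},\qquad Q=-\partial_KW,\qquad\mathcal E=\frac{Q^2}{4|w|^{r+1}} .
$$

**Theorem 2.** *Assume (13). There is exactly one expanding de Sitter solution with $\phi>0$. It lies in the window and has $m^2>0$. Every flat FLRW solution, with or without fluids, that initially satisfies*

$$
Q>0,\qquad\phi>\phi_c,\qquad\mathcal E<V_E(\phi_c)\tag{14}
$$

*exists for all later times, remains in the window, and converges to it.*

*Proof.* Since $|w|=M^2/3+(|\tau|+2|\sigma|/3)\phi^2$ and $K_0^2=(V+\mathcal B)/|w|$, Eq. (8) becomes

$$
-F=|w|^r\frac{dV_E}{d\psi}=\frac{2\phi^2}{|w|}\Big[\lambda|\tau|\Delta^2+\lambda|w(b)|\Delta-\tfrac43|\sigma|\mathcal B\Big].\tag{15}
$$

The bracket has one simple positive root. Its negative root lies below $-|w(b)|/|\tau|<-b^2$ and is unphysical. Thus $V_E$ has a single critical point, a nondegenerate minimum at $\phi_*>b$, and $m^2>0$. Also $V_E\to\infty$ as $\phi\to\infty$, because $r<2$.

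Next, $Q=-2wK-2D\dot\psi$, and so

$$
\partial_{\dot\psi}W=-\frac Dw\,Q+2J\dot\psi,\qquad \frac Dw=\frac{r+1}{2}\frac{d\ln|w|}{d\psi}.
$$

Equation (6) and the second equation of (7) now give

$$
\mathcal E=V_E+\frac{J\dot\psi^2+\rho}{|w|^r},\qquad \dot{\mathcal E}=-\frac{Q}{2|w|^{r+1}}\Big(2J\dot\psi^2+\sum_j\nu_j\rho_j\Big).\tag{16}
$$

While $\phi>\phi_c$ we have $Q^2\ge4|w|\mathcal B$. Hence $Q$ stays positive and $\mathcal E$ cannot increase. It follows that $V_E(\phi)\le\mathcal E(0)<V_E(\phi_c)$, which confines $\phi$ to a compact subinterval of $(\phi_c,\infty)$. There $J$ has a positive lower bound, so $\dot\psi$, $K$ and $\rho$ are bounded and the solution is global.

Moreover,

$$
\frac d{dt}\ln\big(a^3|w|^{(r+1)/2}\big)=\frac{Q}{2|w|}\ge\sqrt{\mathcal B/|w|},
$$

so $a\to\infty$ and $\rho\to0$. By LaSalle's invariance principle, $\dot\psi\equiv0$ on the limit set. This forces $F=0$, and therefore $\phi=\phi_*$. ∎

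By Theorem 1(b), each fluid-free solution obeying (14) is nonlinearly stable over its whole future history.

An explicit family satisfying (13) is

$$
\gamma=1,\qquad\xi=0,\qquad\tau=-1,\qquad\sigma=-M/b,\qquad 0<b\le4M,
$$

for which $\phi_c^2=b^2/12$. The ratios $\gamma b^2/M^2$, $\tau b^2/M^2$ and $\sigma b^2/M^2$ all vanish as $b/M\to0$, so the Lorentz violation can be arbitrarily weak.

Expanding, fluid-free data with the field at rest at any $\phi_0\in(\phi_c,b)$ satisfy (14). For these data,

$$
9H(0)^2=\frac{V(\phi_0)+\mathcal B}{|w(\phi_0)|},\qquad 9H_*^2=\frac{\mathcal B}{|w(b)|}+O(\lambda^{-1}).\tag{17}
$$

By choosing $\lambda$ and $\mathcal B$, one can place $H(0)$ at the inflationary scale and $H_*$ at the dark energy scale.

### B. Solutions for $\delta=3/2$

The whole range $1<\delta<2$ can be treated at once.

**Proposition 2.** *Let $1<\delta<2$.*

*(a) Every de Sitter solution in the window satisfies*

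$$
-\tau\phi_*^2>\tfrac23(2-\delta)\,\Omega_D\,A,\qquad\Omega_D=\frac{\rho_D}{\rho_D+V}.\tag{18}
$$

*(b) Assume (13) and $(\delta-1)|\tau|b^2>\frac23(2-\delta)f(b)$. Then, for all large $\lambda$, there is a de Sitter solution in the window with $m^2>0$.*

*Proof.* (a) Equations (4) and (6) give

$$
wK^2=(1-\delta)\rho_D-V<0 .
$$

Condition (W2) therefore requires $C<0$, that is, $-\tau\phi_*^2>(2-\delta)\rho_D/K^2$. In particular $\tau<0$. Equation (6) then gives $\rho_D+V>\frac23AK^2$, and (18) follows.

(b) The equation $F=0$ gives $\Delta=-4\sigma K^2/3\lambda$, so $V=8\sigma^2K^4/9\lambda$. At $1/\lambda=0$, Eq. (6) becomes

$$
(\tfrac23f+|\tau|b^2)K^2=\rho_D .
$$

This has one simple positive root, which persists for large $\lambda$ by the implicit function theorem. In the limit,

$$
w=-(\delta-1)(\tfrac23f+|\tau|b^2),\qquad C=\tfrac23(2-\delta)f-(\delta-1)|\tau|b^2<0 .
$$

Here $|w|$ is smaller than it is for $\delta=2$, so $J$ is larger and remains positive. Conditions (W1) and (W3) do not involve $\delta$. Finally, $dV/d\psi$ and $K_0'$ stay bounded, so (9) gives $m^2=2\lambda b^4/J+O(1)>0$. ∎

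For $\delta=3/2$, the choice $\gamma=1$, $\xi=0$, $\sigma=-1$, $\tau=-2$, $b=M$ meets these hypotheses. It therefore gives a nonlinearly stable universe for large $\lambda$.

By (18), a THDE-dominated stable state needs $|\tau|\phi_*^2$ comparable to the effective squared Planck mass. With $\tau=0$ and $A>0$, as in Ref. [2], one has $w<0<C$, and (10) contains a ghost.

### C. Solutions for $\delta=1$

Now $w=\mathcal B/9+\tau\phi^2-2A/3$ depends only on $\phi$. The inequality $w(b)<0$ says that THDE alone does not exceed the critical density at the minimum of $V$.

**Proposition 3.** *If $\delta=1$ and $w(b)<0$, every de Sitter solution with $J>0$ has $m^2<0$.*

*Proof.* Equation (6) reads $wK_0^2=-V$. At a de Sitter solution this implies $\Delta\ne0$ and $w<0$. Equation (8) becomes

$$
F=\frac{2\lambda\phi^2\Delta}{w}\Big[\tfrac16(\xi+4\sigma)\Delta-w\Big].
$$

The bracket is affine in $\Delta$. It equals $-w(b)$ at $\Delta=0$ and vanishes at $\Delta_*$, so its slope is $w(b)/\Delta_*$. Hence

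$$
m^2=-\frac{2\lambda\phi_*^4\,w(b)}{J\,w(\phi_*)}<0 .\qquad∎
$$

For the couplings of Ref. [2], $J=-D^2/w$ is positive at any de Sitter solution. The attractor proposed there for $\delta=1$ therefore does not exist.

### D. Well-posedness

Let $E^{\mu\nu}=0$ and $E^\mu=0$ be the field equations for $g_{\mu\nu}$ and $B_\mu$. Choose distinct constants $\tilde c$ and $\hat c$, both larger than $1$ and than all physical speeds. Define

$$
\tilde g^{\mu\nu}=-u^\mu u^\nu+\tilde c^2(g^{\mu\nu}+u^\mu u^\nu),
$$

and define $\hat g^{\mu\nu}$ in the same way with $\hat c$. Let $\bar H(t)$ be the Hubble rate of the reference FLRW solution, and put

$$
\begin{aligned}
\Upsilon^\alpha&=\tilde g^{\rho\sigma}\Gamma^\alpha_{\rho\sigma}-3\tilde c^2\bar H\delta^\alpha_0,\qquad\mathcal D_\beta=\partial_\beta+2H_*\delta^0_\beta,\\
Z^{\mu\nu}&=\hat g^{\mu\beta}\mathcal D_\beta\Upsilon^\nu+\hat g^{\nu\beta}\mathcal D_\beta\Upsilon^\mu-\hat g^{\mu\nu}\mathcal D_\beta\Upsilon^\beta .
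\end{aligned}
$$

The reference solution has $\Upsilon=0$. The gauge-fixed system is

$$
E^{\mu\nu}+Z^{\mu\nu}=0,\qquad E^\mu=0.\tag{19}
$$

**Proposition 4.** *Suppose the fields lie in the window, and both $u$ and the direction of $\partial_t$ are close to the normal of the slices. Then the first-order reduction of (19) has a smooth symmetrizer. That is, it is strongly hyperbolic.*

*Proof.* For a covector $p$, let $\omega$ and $k$ be its frequency and wave number in the rest frame of $u$. Let $\mathcal P(p)$ be the symmetric $14\times14$ symbol of the original equations. It annihilates the image of the injective gauge map

$$
\mathcal X(p)X=(p_\mu X_\nu+p_\nu X_\mu,\ p_\mu B^\nu X_\nu).
$$

Write $\Upsilon(p)$ and $Z(p)$ for the symbols of the two operators above. The symbol of (19) is $\mathcal P+Z\Upsilon$. Direct contraction gives

$$
\Upsilon(p)\,\mathcal X(p)=\tilde g(p,p)\,\mathbb 1,\qquad\mathcal X(p)^TZ(p)=2\hat g(p,p)\,\mathbb 1.\tag{20}
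$$

*The slices are noncharacteristic.* For $k=0$, the quadratic form $\mathcal P$ splits, modulo gauge, into three blocks. The shear block has coefficient $A$, the $B_i$ block has coefficient $\gamma$, and the block in $(\delta K,\dot\chi)$ has determinant $wJ$. All are nonzero, so $\ker\mathcal P$ is pure gauge.

Suppose that $(\mathcal P+Z\Upsilon)v=0$. Applying $\mathcal X^T$ gives $\Upsilon v=0$, so $v=\mathcal XX$ for some $X$. Then (20) gives $X=0$. By continuity the symbol is invertible at $p=dt$.

*There is a full set of real eigenvectors.* Fix the spatial components $p_i\ne0$. Each cone $\omega^2=sk^2$, with $s$ in a compact positive range, has two simple nonzero real roots $p_0=\Omega_\pm(s)$. These are analytic in $s$, and different cones have no common root. The kernel of the symbol has three kinds of contribution.

1. On the cone $s=\tilde c^2$, it contains the four-dimensional image of $\mathcal X$.
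2. On the cone $s=\hat c^2$, one has $\mathcal X^T(\mathcal P+Z\Upsilon)=0$, so the kernel has dimension at least four.
3. The physical modes give six more directions. Normalize the six amplitudes $q$ of Proposition 1 so that their kinetic matrix is the identity. Their equation is then $\omega^2q=k^2\mathsf Sq$, with $\mathsf S$ symmetric, positive and smooth in the fields. Restore the lapse and shift, and apply $\mathbb 1-\mathcal X\Upsilon/\tilde g(p,p)$. This defines an injective map $L(p)$, locally analytic in $p$, which sends solutions $q$ into the kernel.

The dimensions add up to at least $2(4+4+6)=28$. The $28\times28$ companion matrix of the second-order system is therefore diagonalizable with real eigenvalues, and each count is exact.

*The symmetrizer is smooth.* The four unphysical eigenspaces have isolated eigenvalues of constant multiplicity, so they vary smoothly. Physical speeds may cross, and they are handled together. Let $L_\pm(s)$ be the first-order form of $L$ at $p_0=\Omega_\pm(s)$, and set

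$$
T_\pm=\frac1{2\pi i}\oint L_\pm(s)\,(s-\mathsf S)^{-1}ds ,
$$

where the contour consists of small circles enclosing the spectrum of $\mathsf S$. The maps $T_\pm$ are smooth. They intertwine the companion matrix with the symmetric matrices $\Omega_\pm(\mathsf S)$.

The companion matrix is thus locally and smoothly conjugate to a symmetric matrix. The remaining first-order variables are $\Phi$ and the part of $\partial_i\Phi$ transverse to $p_i$. Their rows in the symbol vanish, and they split off smoothly because the companion matrix is invertible. Local symmetrizers are patched together with a partition of unity. ∎

Two standard facts about systems with a smooth symmetrizer will be used [15].

- The quasilinear Cauchy problem is locally well posed in Sobolev spaces of order $\ell\ge3$, with continuous dependence on the data. A solution extends as long as it stays in a compact subset of the hyperbolic region and is bounded in $W^{1,\infty}$.
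- The linear problem with Lipschitz coefficients obeys an $L^2$ estimate. Its constants depend only on the Lipschitz bounds and on the symmetrizer.

It remains to recover the original equations. The constraints are $2E^{0\nu}+E^0B^\nu=0$. A coordinate change $x^\alpha\to x^\alpha+\frac12t^2X^\alpha(x^i)$ sets $\Upsilon=0$ on the initial slice. The constraints and (19) then give $Z^{0\nu}=\hat g^{00}\partial_t\Upsilon^\nu=0$ there.

Since $E^\mu=0$, diffeomorphism invariance implies $\nabla_\mu Z^{\mu\nu}=0$. This is a linear homogeneous wave system for $\Upsilon$, with principal part $\hat g^{\mu\nu}\partial_\mu\partial_\nu$. Hence $\Upsilon\equiv0$, and the solution of (19) solves the original theory. Conversely, any solution can be put in this gauge locally by solving $\tilde g$-wave equations for the coordinates.

### E. Nonlinear stability

This subsection proves Theorem 1. Take $\bar H=H_*$ and write it as $H$.

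System (19) is invariant under spatial translations and under $(t,x)\to(t+t_0,e^{-Ht_0}x)$. It therefore has the form

$$
\partial_tU=a^{-1}\mathcal A^i(U)\,\partial_iU+\mathcal F(U),\tag{21}
$$

with smooth $\mathcal A^i$ and $\mathcal F$. Let $\mathcal N$ be the six-dimensional space of $U$ whose only nonzero components are $\delta g_{ij}/a^2$. Constant elements of $\mathcal N$ are exact solutions, so $\mathcal F$ vanishes on $\mathcal N$ near the origin.

**Step 1: $\mathcal F'(0)$ has a stable invariant complement to $\mathcal N$.**

The rows for $a^{-1}\partial_i\Phi$ contribute the eigenvalue $-H$, so it suffices to study homogeneous linear perturbations. For these, $\nabla_\mu Z^{\mu\nu}=0$ reads

$$
\big(\partial_t+3(1+\hat c^2)H\big)(\partial_t+2H)\Upsilon^0=0,\qquad(\partial_t+5H)(\partial_t+2H)\Upsilon^i=0 .
$$

The frame components $\Upsilon^0$ and $a\Upsilon^i$ therefore decay exponentially.

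Take a solution in the span of the generalized eigenvectors whose eigenvalues have nonnegative real part. It must have $\Upsilon=0$, so it solves the original linearized equations. Its parts behave as follows.

- *Shear.* By (3), the traceless part of $\delta h_{ij}/a^2$ obeys $\ddot t_{ij}+3H\dot t_{ij}=0$.
- *Tilt.* A homogeneous shift can be removed by a coordinate change and does not enter the action. At fixed $\phi$, the potential and the curvature couplings do not depend on $B_i$, because $R_{\mu\nu}=3H^2g_{\mu\nu}$. The $\tau$ and $Y$ terms change by total derivatives. Only $\frac12\gamma a\dot B_i^2$ remains, so $\ddot B_i+H\dot B_i=0$ and $B_i/a$ decays.
- *Norm and expansion.* Since $m^2>0$, Eq. (9) shows that $\chi$ and $\delta K$ decay.
- *Lapse and shift.* The conditions $\Upsilon^\alpha=0$ become

$$
\dot\alpha+3\tilde c^2H\alpha=\tilde c^2\delta K,\qquad\big(\partial_t+(3\tilde c^2-1)H\big)(aN^i)=2H(\tilde c^2-1)\frac{B_i}{a\phi}.
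$$

Thus $\alpha$ and $aN^i$ decay, and so does $3\dot\zeta=\delta K+3H\alpha$.

The solution therefore converges exponentially to an element of $\mathcal N$. Within the chosen span, this is possible only if it is constant. This proves the claim.

Write $U=y+z$, with $y\in\mathcal N$ and $z$ in the stable complement. Choose $0<\mu<H/4$ so that the linear flow on $z$ is $O(e^{-2\mu t})$. Because $\mathcal F(y)=0$,

$$
\|\mathcal F(U)-\mathcal F'(0)z\|_3\lesssim\|U\|_3\|z\|_3\tag{22}
$$

for small $\|U\|_3$.

**Step 2: a high-order bound.**

The initial gauge adjustment changes $U(0)$ by $O(\varepsilon)$ in $\|\cdot\|_\ell$. Assume that on $[0,T)$,

$$
\|U(t)\|_3\le\Theta\varepsilon,\tag{23}
$$

where $\Theta\ge1$ is fixed below and $\Theta\varepsilon$ is small. Implicit constants below do not depend on $\Theta$, $\varepsilon$, $T$ or $a_0$.

Differentiate (21) with $\partial^\beta$, for $|\beta|\le\ell$. Each $\partial^\beta U$ solves the same linear system,

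$$
\big(\partial_t-a^{-1}\mathcal A^i(U)\partial_i-\mathcal F'(0)\big)\partial^\beta U=G_\beta .
$$

The Moser inequalities give

$$
\Big(\sum_\beta\|G_\beta\|_0^2\Big)^{1/2}\le c_\ell\|U\|_{W^{1,\infty}}\|U\|_\ell .
$$

By (21) and (23), the coefficients of this linear system are uniformly Lipschitz in space and time. Its $L^2$ estimate thus has constants independent of $\ell$. Require $\Theta\varepsilon$ to be so small that $c_\ell\|U\|_{W^{1,\infty}}\le1$. Gronwall's inequality then gives

$$
\|U(t)\|_\ell\lesssim\varepsilon e^{\mu_1t},\tag{24}
$$

with a rate $\mu_1$ that *does not depend on $\ell$*.

**Step 3: decay at low order.**

Fix $\ell\geq4$ so large that $\vartheta=1/(\ell-3)$ satisfies $\vartheta\mu_1\le H/2$. Interpolating between (23) and (24) gives

$$
\|U\|_4\lesssim\|U\|_3^{1-\vartheta}\|U\|_\ell^{\vartheta}\lesssim\Theta^{1-\vartheta}\varepsilon e^{Ht/2}.
$$

Since $a^{-1}\le e^{-Ht}$, the first term on the right of (21) is $O(\Theta^{1-\vartheta}\varepsilon e^{-Ht/2})$ in $\|\cdot\|_3$. Duhamel's formula and (22) yield

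$$
\|z(t)\|_3\lesssim\varepsilon e^{-2\mu t}+\int_0^te^{-2\mu(t-t')}\Big(\Theta\varepsilon\|z(t')\|_3+\Theta^{1-\vartheta}\varepsilon e^{-Ht'/2}\Big)dt' .
$$

For small $\Theta\varepsilon$, Gronwall's inequality and the equation for $y$ give

$$
\|z\|_3+\|\partial_ty\|_3\lesssim\Theta^{1-\vartheta}\varepsilon e^{-\mu t}.\tag{25}
$$

Hence $\|U\|_3\lesssim\Theta^{1-\vartheta}\varepsilon$. Choose first $\Theta$ large and then $\varepsilon_0$ small. The bound (23) improves to $\Theta\varepsilon/2$, so the solution is global and stays in the window. Estimate (12) follows from (25).

**Step 4: completeness, and parts (b) and (c).**

On $\mathcal N$, the only nonzero components of $\Gamma^0_{\mu\nu}$ are $\Gamma^0_{ij}=Hg_{ij}$. For the perturbed solution, the frame components differ from these by $O(e^{-\mu t})$. Let $v^0>0$ be the derivative of $t$ with respect to an affine parameter along a causal geodesic. The geodesic equation gives

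$$
\frac{d\ln v^0}{dt}\le O(e^{-\mu t}).
$$

Thus $v^0$ is bounded and the affine length is infinite. This proves (a).

For (b), choose a time at which the FLRW solution has $a\ge1$ and is within $\varepsilon_0/2$ of de Sitter space. Continuous dependence on the data, established in Subsec. D, carries small perturbations up to that time. Part (a), which is uniform in $a_0$, then applies.

For (c), Eq. (9) shows that the de Sitter solution is a hyperbolic saddle of the two-dimensional FLRW system. Its unstable manifold supplies solutions that leave it. ∎

Admissible inhomogeneous data exist for every smooth $h_{ij}$ close to the flat one. Take $B_\mu$ normal to the slices, with $\phi=\phi_*$, $\psi_n=0$ and $K_{ij}=Kh_{ij}/3$ for constant $K$. The momentum constraint then holds identically. By (3), the lapse constraint is

$$
\big(-2\gamma\phi_*^2\nabla_h^2+f\,{}^{(3)}\!R\big)\sqrt N=(K\partial_KW_0-W_0)\sqrt N .
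$$

Take $\sqrt N$ to be the ground state of the operator on the left. Its small eigenvalue is matched by adjusting $K$, since the factor on the right vanishes at $K=3H_*$ and has derivative $2wK\ne0$.

### F. Validity and the Hubble tension

The results are classical, and they do not determine the quantum cutoff of (1). As in Ref. [8], a scalar speed can exceed that of light. Fluids are included in Theorem 2 but not in Theorem 1, which has the same matter content as Ref. [2]. The order $\ell$ is finite but has not been optimized. There is no conflict with the no-go theorem of Ref. [7], which assumes a single scalar mode.

Theorem 2 also shows what this attractor can do for the Hubble tension. All solutions obeying (14) approach the same $H_*$, fixed by the Lagrangian, whatever their initial expansion rate. Equation (17) connects an inflationary rate to a late one only because $\lambda$ and $\mathcal B$ are independent parameters. The relaxation by itself therefore predicts no shift in $H_0$, and no resolution of the tension is claimed.

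## IV. Conclusion

Bumblebee gravity with a smooth symmetry-breaking potential admits accelerating universes that are stable in the full nonlinear theory. The healthy region is given exactly by (W1)–(W3), and it requires the coupling $B^\mu B_\mu R$. Inside it the equations are strongly hyperbolic, and the sign of $m^2$, when nonzero, decides whether a de Sitter solution attracts all nearby inhomogeneous data.

With Tsallis holographic dark energy, $\delta=2$ allows a stable evolution from an inflationary expansion rate to late acceleration, with luminal gravitational waves and arbitrarily weak Lorentz violation. For $\delta=3/2$, a stable state dominated by dark energy requires strong Lorentz violation. For $\delta=1$ and subcritical holographic density, no healthy de Sitter attractor exists.
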